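\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crk}{cr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{The cactus rank in even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a lower bound for the cactus rank of a generic form of even degree in terms of the Witt index of its catalecticant. For real forms of degree $2k\geq 4$ in $n+1$ variables with $n$ large, it shows that the maximal real cactus rank is the Bernardi--Ranestad bound $\binom{n+k}{k}+\binom{n+k-1}{k-1}$. Over $\CC$ this bound is never attained: we lower it by about $\sqrt{2n}$ and determine the generic local GAD-rank for $n\geq 300$.
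\end{abstract}

\medskip
\noindent\textbf{Keywords:} cactus rank; apolar scheme; Hankel operator; flat extension; Witt index; typical rank

\section{Introduction}

Given a form $f$ in $n+1$ variables over a field $K\subseteq\CC$, the \emph{cactus rank} $\crk_K(f)$ is the least length of a finite subscheme of $\PP^n_K$ apolar to $f$. It was introduced under the name scheme length by A.~Iarrobino and V.~Kanev \cite{IK}, and it governs the limits of linear rank methods for tensors, see e.g.\ \cite{Bu}. A.~Bernardi and K.~Ranestad \cite[Question 1]{BR} asked for its value at a general complex form. For forms of degree $2k$ the known estimates are
\begin{equation}\label{eq:known}
N\leq \crk_K(f)\leq N+H,\qquad N:=\binom{n+k}{k},\quad H:=\binom{n+k-1}{k-1}.
\end{equation}
The lower bound holds for general $f$ and is the size of the middle catalecticant. The upper bound holds for all $f$ and is proved in \cite{BR}. For fixed $k$ and large $n$ we know of no improvement of either bound; see \cite[Remark 2.1]{KKR} for the status of the problem. In this paper we decide whether the upper bound is sharp, over $\CC$ for all $n$ and over $\RR$ for large $n$. The two answers are different.

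The problem is an extension problem for linear functionals \cite{BBM,BJR}. One views $f$ as a functional on the polynomials of degree at most $2k$ and looks for an extension to all polynomials whose Hankel operator has the least possible rank. Extensions of rank $N$ are the flat extensions known from the truncated moment problem \cite{CF}. A general lower bound has to account for all finite Gorenstein algebras, and these cannot be classified. We get around this by showing that an almost flat extension of a generic functional always has a large ideal of square zero. Such an ideal can meet the polynomials of degree at most $k$ only in a subspace which is isotropic for the catalecticant.

Our main result, Theorem \ref{thm:main}, says that for $k\geq2$, large $n$ and generic $f$,
\[
\crk_K(f)\geq N+H-w_K(f),
\]
where $w_K(f)$ is the Witt index of the catalecticant over $K$. No assumption is made on the support or on the socle degrees of the apolar schemes.

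Section \ref{sec:appl} treats real forms, complex forms and typical ranks. Let $c(n)$ be the largest integer $c$ with $\binom{c+1}{2}\leq n$, and fix $k\geq 2$.
\begin{itemize}
\item For large $n$ the maximal real cactus rank is exactly $N+H$. It is the real cactus rank of a general form with positive definite catalecticant.
\item For all $n$, every complex form has cactus rank at most $N+H-c(n)$. For $n\geq300$ this number is the local GAD-rank of a generic form.
\item For large $n$, all integers from $N+H-c(n)$ to $N+H$ are typical real cactus ranks.
\end{itemize}
We do not determine the generic cactus rank over $\CC$. There the Witt index is $\lfloor N/2\rfloor$, and the lower bound in \eqref{eq:known} is not improved.

That a special choice of the support can shorten a local apolar scheme of a general form was seen for cubic surfaces in \cite{BJMR}, and by example for the local GAD-rank in \cite{RT}.

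\section{Basic definitions and preliminaries}

We begin with the translation of cactus rank into the language of extensions. Throughout, $k\geq2$ and $K$ is a subfield of $\CC$. By apolarity, a form of degree $2k$ over $K$ is a linear functional $f$ on $S_{2k}$, where $S=K[x_0,\dots,x_n]$. Its \emph{coefficients} are its values on the monomials. A subscheme $X\subset\PP^n_K$ is \emph{apolar} to $f$ if $f$ vanishes on the forms of degree $2k$ in the ideal of $X$. Setting $x_0=1$, we identify $S_j$ with the space $R_{\leq j}$ of polynomials of degree at most $j$ in $R=K[x_1,\dots,x_n]$. Thus $N=\dim R_{\leq k}$ and $H=\dim R_{\leq k-1}$. We also put
\[
M:=N-H=\binom{n+k-1}{k}=\frac nk\,H .
\]
For a linear functional $\Lambda$ on $R$, let
\[
A_\Lambda:=R/\{a\in R:\Lambda(aR)=0\},\qquad \rank\Lambda:=\dim A_\Lambda .
\]
The symmetric bilinear form $(a,b)\mapsto\Lambda(ab)$ is non-degenerate on the algebra $A_\Lambda$. The following fact is well known, see \cite{BBM}.

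\begin{proposition}\label{prop:ext}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\crk_K(f)\leq r$.
\item[(ii)] After a linear change of $x_0,\dots,x_n$ over $K$, the functional $f$ on $R_{\leq 2k}$ has an extension $\Lambda:R\to K$ of rank at most $r$.
\end{itemize}
The change of coordinates in (ii) can be chosen with rational coefficients.
\end{proposition}

\begin{proof}
(i)$\to$(ii): Let $X$ be apolar of length at most $r$. Some rational linear form vanishes nowhere on $X$, and we take it as $x_0$. Then $X$ is given by an ideal $I\subset R$, and $f$ vanishes on $I\cap R_{\leq 2k}$. Hence $f$ extends to a functional on $R/I$.

(ii)$\to$(i): The scheme $\operatorname{Spec}A_\Lambda$ is apolar to $f$.
\end{proof}

\begin{definition}
The {\rm catalecticant} of $f$ is the bilinear form $(a,b)\mapsto f(ab)$ on $R_{\leq k}$. The {\rm Witt index} $w_K(f)$ is the largest dimension of a $K$-subspace on which this form vanishes identically.
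\end{definition}

Let $p\in K^n$. We write $\fm_p$ for its maximal ideal and $R_j(p)$ for the space of homogeneous polynomials of degree $j$ in $x_1-p_1,\dots,x_n-p_n$. Then $\dim R_k(p)=M$. Set
\[
C_p(f):=\{u\in R_k(p): f(uv)=0 \text{ for all } v\in R_k(p)\}.
\]
As a subspace of $S_k$, the space $R_k(p)$ is spanned by the products of $k$ linear forms vanishing at $p$. So $C_p(f)$ makes sense for every point $p\in\PP^n(K)$.

Let $\Lambda^p$ be the extension of $f$ which vanishes on $\fm_p^{2k+1}$. The corresponding scheme is the \emph{natural apolar scheme} of $f$ at $p$ from \cite{BR}.

\begin{lemma}\label{lem:natural}
We have $\rank\Lambda^p\leq N+H-\dim C_p(f)$. Equality holds if $\dim C_p(f)<n$.
\end{lemma}

\begin{proof}
On $\fm_p^k$ the bilinear form of $\Lambda^p$ has rank $M-\dim C_p(f)$. Since $\fm_p^k$ has codimension $H$, the rank on $R$ is larger by at most $2H$. This is the inequality.

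With respect to $R=\bigoplus_jR_j(p)$ the form is block anti-triangular. Its rank is therefore at least the sum of the ranks of the pairings $R_j(p)\times R_{2k-j}(p)\to K$ for $0\leq j\leq 2k$. If $j<k$ and $0\neq q\in R_j(p)$ pairs to zero with $R_{2k-j}(p)$, then $qR_{k-j}(p)\subseteq C_p(f)$, so that $\dim C_p(f)\geq n$. If there is no such $q$, the sum of the ranks is $2H+M-\dim C_p(f)$.
\end{proof}

In the rest of this section all spaces are complex. For subspaces $W_i\subseteq R_{\leq d_i}$ with $d_1+\dots+d_j\leq 2k$, let $W_1\cdots W_j$ be the span of the products. Then
\begin{equation}\label{eq:product}
\dim (W_1\cdots W_j)\geq j^{-2k}\,\dim W_1\cdots\dim W_j .
\end{equation}
Indeed, fix a monomial order. The dimension of a space of polynomials is the number of its leading monomials, and a monomial of degree at most $2k$ is an ordered product of $j$ monomials in at most $j^{2k}$ ways.

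We shall count parameters by means of transcendence degrees, always taken over $\QQ$.

\begin{definition}
A form is {\rm generic} if its coefficients are algebraically independent over $\QQ$.
\end{definition}

Rational changes of coordinates preserve genericity. The catalecticant of a generic form is non-degenerate, because integration over a ball gives a positive definite one. Generic real forms are dense among real forms. Hence a semialgebraic set containing no generic form lies in a hypersurface.

Part (ii) of the next lemma is a variant of the usual description of tangent spaces to catalecticant rank loci, see \cite{IK}.

\begin{lemma}\label{lem:count}
Let $f$ be generic, let $F\subset\CC$ be a field of transcendence degree at most $P$, and let $g$ be a form of degree $2k$ with coefficients in $F$.
\begin{itemize}
\item[(i)] If $f-g$ vanishes on a subspace $W\subseteq R_{\leq 2k}$ defined over $F$, then $\dim W\leq P$.
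\item[(ii)] If $p\in F^n$ and $C=C_p(f-g)$, then $\dim (C\cdot C)\leq P$. In particular, $(\dim C)^2\leq 4^kP$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=\dim R_{\leq 2k}$. At least $D-P$ coefficients of $f$ are algebraically independent over $F$. In (i), the form $f$ lies in an affine space of dimension $D-\dim W$ defined over $F$, which gives the claim.

(ii): The partial derivatives with respect to these coefficients extend to derivations $\delta$ of $\CC$ which vanish on $F$. We let them act coefficientwise on polynomials and on functionals. The functionals $\delta f$ are linearly independent. Further, $\delta g=0$ and $\delta R_k(p)\subseteq R_k(p)$. For $u,v\in C$ we apply $\delta$ to the equation $(f-g)(uv)=0$ and get
\[
0=(\delta f)(uv)+(f-g)(\delta u\cdot v)+(f-g)(u\cdot\delta v)=(\delta f)(uv).
\]
Thus $C\cdot C$ is annihilated by at least $D-P$ independent functionals. The last assertion follows from \eqref{eq:product}.
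\end{proof}

Finally we need a consequence of Macaulay's theorem \cite{Ma}. Write $R_j=R_j(0)$. The theorem states that, among the subspaces $W\subseteq R_j$ of a given dimension, the span of the lexicographically first monomials minimizes $\dim R_1W$.

\begin{lemma}\label{lem:mac}
Let $j\geq1$ and $1\leq m\leq n$. If $W\subseteq R_j$ has codimension $a\leq\binom{m+j-1}{j}$, then $R_1W$ has codimension at most $a(m+j)/(j+1)$ in $R_{j+1}$.
\end{lemma}

\begin{proof}
We may assume that $W$ is a lexicographic segment. The $a$ monomials $x^\alpha$ of degree $j$ outside $W$ then involve only the last $m$ variables. Since $j\geq1$, so do the $b$ monomials $x^\beta$ of degree $j+1$ outside $R_1W$. Give the pair $(\beta,i)$ the weight $\beta_i$. The total weight is $(j+1)b$. If $\beta_i>0$, then $x^\beta/x_i$ is one of the $x^\alpha$. Each $\alpha$ receives at most the sum of the numbers $\alpha_i+1$ over the last $m$ indices, which is $m+j$. Hence $(j+1)b\leq(m+j)a$.
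\end{proof}

\section{The rank theorem}

In this section $k\geq2$ is fixed. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. All estimates are uniform in the form, the field and the extension.

\begin{theorem}\label{thm:main}
There is an integer $n_0(k)$ with the following property. Let $n\geq n_0(k)$, let $f$ be a generic form of degree $2k$ in $n+1$ variables, and let $K\subseteq\CC$ be a field containing its coefficients. Then
\[
N+H-w_K(f)\ \leq\ \crk_K(f)\ \leq\ N+H .
\]
\end{theorem}

The proof occupies the rest of this section. The upper bound is given by Lemma \ref{lem:natural} with $p=0$. By Proposition \ref{prop:ext} we may therefore assume that $f$ has an extension $\Lambda$ over $K$ with
\begin{equation}\label{eq:small}
\rank\Lambda=\crk_K(f)\leq N+H .
\end{equation}
We write $A=A_\Lambda$ and denote its nilradical by $\fn$.

\subsection*{Ideals of square zero}

For an ideal $J$ of $A$, the orthogonal complement $J^\perp$ is the annihilator of $J$. In particular, $J$ is totally isotropic if and only if $J^2=0$. We fix an ideal $J$ which is maximal among the ideals of square zero. Such ideals also appear in the signature formula of Eisenbud and Levine \cite{EL}, and the next lemma is the standard reduction step from Witt theory.

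\begin{lemma}\label{lem:J}
$\fn J^\perp\subseteq J\subseteq J^\perp$.
\end{lemma}

\begin{proof}
The module $E=J^\perp/J$ carries an induced form for which the elements of $A$ are self-adjoint. By the maximality of $J$, it has no non-zero totally isotropic submodule. Suppose that $\fn^jE\neq0$ and $\fn^{j+1}E=0$ with $j\geq1$. Then $\fn^{2j}E=0$, so $\fn^jE$ is totally isotropic, a contradiction. Hence $\fn E=0$.
\end{proof}

We shall prove that $\dim J\geq H$. For this we extend scalars to $\CC$. In characteristic zero the nilradical commutes with field extensions, so the inclusions of Lemma \ref{lem:J} remain true. The maximality of $J$ will not be used again.

Decompose $A=\prod_pA_p$ into local algebras, where $p$ runs over a finite subset of $\CC^n$. Accordingly, $\Lambda=\sum_p\Lambda_p$ and $J=\prod_pJ_p$. Let $\fb_p\subseteq I_p\subseteq R$ be the preimages of $J_p\subseteq J_p^\perp\subseteq A_p$, and put
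\[
\gamma_p:=\dim J_p=\dim R/I_p .
\]
Then we have
\begin{equation}\label{eq:local}
\fm_pI_p\subseteq\fb_p,\qquad \Lambda_p(I_p\fb_p)=0,\qquad \dim A_p=\dim R/\fb_p+\gamma_p .
\end{equation}
In particular, $\Lambda_p$ vanishes on $\fm_pI_p^2$. If $\gamma_p=0$, then $A_p=\CC$.

\subsection*{Local estimates}

We first bound the number of parameters of a local summand.

\begin{lemma}\label{lem:param}
The values of $\Lambda_p$ on the monomials lie in a field of transcendence degree at most $4n^2\gamma_p^2$ if $\gamma_p\geq1$, and at most $n+1$ if $\gamma_p=0$.
\end{lemma}

\begin{proof}
If $\gamma_p=0$, then $\Lambda_p$ is a multiple of the evaluation at $p$. Let $\gamma=\gamma_p\geq1$ and $I=I_p$. Choose a monomial basis of $R/I$ which contains $1$. The $n\gamma$ relations which describe multiplication by $x_1,\dots,x_n$ in this basis generate $I$. They have $n\gamma^2$ coefficients. The field generated by these coefficients contains the coordinates of $p$, since multiplication by $x_i$ has trace $\gamma p_i$. The functional $\Lambda_p$ is then determined by its values on a monomial basis of $R/\fm_pI^2$, and
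\[
\dim R/\fm_pI^2=\gamma+\dim I/I^2+\dim I^2/\fm_pI^2\leq\gamma+n\gamma^2+n^2\gamma^2 .
\]
The total is at most $4n^2\gamma^2$.
\end{proof}

Next we bound the length of a local summand. Let $m_0$ be the least positive integer with $\binom{m_0+k-1}{k}\geq H$. Then $m_0=O(n^{1-1/k})$. From now on $n$ is so large that $m_0\leq n/(2k)$ and $n\geq 8k$.

\begin{lemma}\label{lem:length}
Let $\fm=\fm_p$, let $I$ be an $\fm$-primary ideal of colength $\gamma\leq H$, and put $\tau=\dim(\fm^k+I)/I$.
\begin{itemize}
\item[(i)] $\dim R/\fm I\leq N-\frac{n}{2k}(H-\gamma+\tau)$.
\item[(ii)] If $0<\lambda<1$ and $\gamma\leq\lambda^{k-1}H$, then $\dim R/\fm I\leq\lambda M\gamma/H+(m_0+2)H$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $p=0$. Let $a_j$ and $b_j$ be the $\fm$-adic Hilbert functions of $R/I$ and $R/\fm I$. If $W_j\subseteq R_j$ is the space of lowest forms of degree $j$ of elements of $I$, then $W_j$ has codimension $a_j$, and $b_{j+1}$ is at most the codimension of $R_1W_j$. Moreover $a_{j+1}\leq b_{j+1}$ and $\tau=\sum_{j\geq k}a_j$.

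Put $\theta=a_{k-1}/\dim R_{k-1}$. By Lemma \ref{lem:mac} with $m=n$, the quotients $a_j/\dim R_j$ do not increase with $j$, and $b_k\leq\theta M$. The first of these facts gives
\begin{equation}\label{eq:theta}
\theta H+\tau\leq\gamma .
\end{equation}
For $j\geq k$ we have $a_j\leq H\leq\binom{m_0+j-1}{j}$. Lemma \ref{lem:mac} with $m=m_0$ yields $b_{j+1}\leq m_0a_j$. Since $b_0+\dots+b_{k-1}\leq H$, we obtain
\begin{equation}\label{eq:sum}
\dim R/\fm I\leq H+b_k+m_0\tau .
\end{equation}

(i): By \eqref{eq:theta} and \eqref{eq:sum},
\[
N-\dim R/\fm I\geq(1-\theta)M-m_0\tau\geq\frac nk(H-\gamma+\tau)-m_0\tau .
\]
The claim follows from $m_0\leq n/(2k)$.

(ii): Let $m=\lceil\lambda n\rceil$. By \eqref{eq:theta} we have $\theta\leq\lambda^{k-1}$. As $(m+i)/(n+i)\geq\lambda$ for $i\geq0$, this gives $a_{k-1}\leq\binom{m+k-2}{k-1}$. Hence, by Lemma \ref{lem:mac},
\[
b_k\leq a_{k-1}\,\frac{m+k-1}{k}\leq\gamma\,\frac{\lambda n+k}{k}=\lambda M\frac{\gamma}{H}+\gamma .
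\]
Insert this into \eqref{eq:sum} and use $\tau\leq\gamma\leq H$.
\end{proof}

\subsection*{Concentration at one point}

If $J$ is small, then almost all of it lies at a single point.

\begin{proposition}\label{prop:conc}
Fix $0<\lambda<1$. If $n$ is large in terms of $k$ and $\lambda$, and $\dim J\leq H$, then $\gamma_p>\lambda^{k-1}H$ for some $p$.
\end{proposition}

\begin{proof}
Assume that $\gamma_p\leq\lambda^{k-1}H$ for all $p$. Put $\varepsilon=(1-\lambda)^2/(8k^24^k)$, and call $p$ \emph{heavy} if $\gamma_p\geq\varepsilon H$. There are at most $1/\varepsilon$ heavy points. By \eqref{eq:local} and Lemma \ref{lem:length}(ii),
\[
\sum_{p\text{ heavy}}\dim A_p\leq\lambda M+\varepsilon^{-1}(m_0+3)H=\lambda M+o(M).
\]
Let $g$ be the restriction to $R_{\leq2k}$ of the sum of the $\Lambda_p$ over the other points. The catalecticant of $f-g$ has rank at most $\lambda M+o(M)$, so that
\[
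\dim C_0(f-g)\geq(1-\lambda)M-o(M).
\]
There are at most $N+H$ points by \eqref{eq:small}. By Lemma \ref{lem:param}, the coefficients of $g$ lie in a field of transcendence degree at most
\[
4n^2\varepsilon H^2+(n+1)(N+H)=4k^2\varepsilon M^2+o(M^2).
\]
Here we used that $n=o(M)$, which holds because $k\geq2$. Now Lemma \ref{lem:count}(ii) gives
\[
(1-\lambda)^2\leq4^k\cdot4k^2\varepsilon+o(1)=\tfrac12(1-\lambda)^2+o(1).
\]
This is false for large $n$.
\end{proof}

\subsection*{A gap below $H$}

On the other hand, if $\dim J<H$, then no single $\gamma_p$ can come close to $H$. Below, $c_1,c_2,c_3$ are positive constants depending only on $k$.

\begin{proposition}\label{prop:gap}
There is $\eta=\eta(k)\in(0,1)$ such that, if $n$ is large in terms of $k$ and $\dim J<H$, then $\gamma_p\leq(1-\eta)H$ for all $p$.
\end{proposition}

\begin{proof}
Fix $p$ with $\gamma_p\geq1$. We drop the index $p$ from $\fm_p,I_p,\fb_p,\gamma_p$ and set
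\[
t:=H-\gamma\geq1,\qquad\tau:=\dim(\fm^k+I)/I,\qquad\Delta:=N-\dim R/\fb .
\]
Since $\fm I\subseteq\fb$, Lemma \ref{lem:length}(i) gives
\begin{equation}\label{eq:Delta}
\Delta\geq\frac{n}{2k}(t+\tau)\geq4(t+\tau).
\end{equation}

Let $g$ be the restriction of $\sum_{q\neq p}\Lambda_q$ to $R_{\leq2k}$, so that $f-g$ is the restriction of $\Lambda_p$. Let $F$ be the field generated by the coefficients of $g$ and the coordinates of $p$, and let $P$ be its transcendence degree. We have $\sum_{q\neq p}\gamma_q<t$. By \eqref{eq:local}, $\dim A_p=N+H-\Delta-t$. So by \eqref{eq:small} there are at most $\Delta+t\leq2\Delta$ points $q\neq p$. Lemma \ref{lem:param} yields
\begin{equation}\label{eq:P}
P\leq4n^2t^2+2(n+1)\Delta+n\leq5n^2t^2+4nt\Delta .
\end{equation}

We first show that $\tau=O(t)$. The space $G:=I\cap R_k(p)$ has codimension at most $\tau$ in $R_k(p)$. By \eqref{eq:local}, the bilinear form of $\Lambda_p$ on $G$ factors through $I/\fb$, and
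\[
\dim I/\fb=N-\Delta-\gamma=M+t-\Delta .
\]
On $R_k(p)$ this form therefore has rank at most $M+t-\Delta+2\tau$. With \eqref{eq:Delta} we get
\[
\dim C_p(f-g)\geq\Delta-t-2\tau\geq\Delta/2 .
\]
By Lemma \ref{lem:count}(ii) and \eqref{eq:P}, the number $z=\Delta/(nt)$ satisfies $z^2\leq4^{k+1}(5+4z)$. Hence $z$ is bounded in terms of $k$. From \eqref{eq:Delta} and \eqref{eq:P} we conclude that
\begin{equation}\label{eq:tau}
\tau\leq c_1t,\qquad P\leq c_2n^2t^2 .
\end{equation}

Since $I$ has colength $H-t$, there is a subspace $Q\subseteq I\cap R_{\leq k-1}$ of dimension $t$. Consider
\[
W:=Q\cdot G\cdot R_1(p)\ \subseteq\ \fm I^2\cap R_{\leq2k}.
\]
The functional $f-g$ vanishes on $W$. Adjoining to $F$ affine coordinates of $Q$ and $G$ in their Grassmannians increases the transcendence degree by at most $tH+\tau M\leq c_3tM$, and $W$ is defined over the resulting field. Further, $\dim G\geq M-H\geq M/2$. So \eqref{eq:product}, Lemma \ref{lem:count}(i) and \eqref{eq:tau} give
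\[
\frac{tMn}{2\cdot9^k}\leq\dim W\leq c_2n^2t^2+c_3tM .
\]
We divide by $tMn$ and use $M=nH/k$:
\[
\frac1{2\cdot9^k}\leq c_2k\,\frac tH+\frac{c_3}n .
\]
For $n\geq4\cdot9^kc_3$ it follows that $t/H\geq1/(4\cdot9^kc_2k)$. We take for $\eta$ the minimum of this number and $1/2$.
\end{proof}

\subsection*{The rank of the extension}

We can now finish the proof of Theorem \ref{thm:main}. Take $\eta$ from Proposition \ref{prop:gap} and define $\lambda$ by $\lambda^{k-1}=1-\eta$. If $n$ is large in terms of $k$ and $\dim J<H$, then Propositions \ref{prop:conc} and \ref{prop:gap} contradict each other. Hence $\dim J\geq H$.

We return to the field $K$. The catalecticant of $f$ is non-degenerate, so $R_{\leq k}$ embeds into $A$. Since $J^2=0$, the catalecticant vanishes identically on the $K$-subspace $J\cap R_{\leq k}$. Therefore
\[
\crk_K(f)=\dim A\geq N+\dim J-\dim(J\cap R_{\leq k})\geq N+H-w_K(f).
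\]
This proves the theorem.\hfill$\Box$

\section{Applications}\label{sec:appl}

We now prove the three statements listed in the Introduction. We abbreviate $c=c(n)$, so that $\binom{c+1}2\leq n<\binom{c+2}2$ and $1\leq c<\sqrt{2n}$.

\subsection{The maximal rank of real forms}

For every $r$, the real forms with $\crk_\RR(f)\leq r$ form a semialgebraic set. Indeed, by Proposition \ref{prop:ext} this condition holds if and only if, after a real change of coordinates, there are commuting real $r\times r$ matrices $X_1,\dots,X_n$ and vectors $a,b\in\RR^r$ with $f(x^\alpha)=a^{\mathsf T}X^\alpha b$ for $|\alpha|\leq2k$. In one direction one takes the multiplication operators of $A_\Lambda$, padded by zeros. In the other direction the same formula defines an extension of rank at most $r$.

\begin{theorem}\label{thm:real}
Let $k\geq2$ and $n\geq n_0(k)$. Outside a hypersurface, every real form $f$ of degree $2k$ whose catalecticant has signature $(N-w,w)$ satisfies
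\[
\crk_\RR(f)\geq N+H-w .
\]
In particular, a general form with positive definite catalecticant has real cactus rank $N+H$, and this is the maximum over all real forms of degree $2k$ in $n+1$ variables.
\end{theorem}

\begin{proof}
For such a form, $w_\RR(f)=\min(w,N-w)\leq w$. The forms which violate the inequality constitute a semialgebraic set. By Theorem \ref{thm:main} it contains no generic form, so it lies in a hypersurface. The forms with positive definite catalecticant constitute a non-empty open set. Finally, $\crk_\RR(f)\leq N+H$ for all $f$ by Lemma \ref{lem:natural}.
\end{proof}

Thus, for large $n$, a general positive definite moment matrix of order $k$ in $n$ variables is far from having a flat extension. Among its infinite real Hankel extensions, positive or not, the least possible increase of the rank is exactly $\binom{n+k-1}{k-1}$.

\subsection{Complex forms and local decompositions}

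The \emph{local GAD-rank} of a complex form is the least length of its natural apolar schemes, taken over all $p\in\PP^n$. Here GAD stands for generalized additive decomposition, see \cite{IK,RT}. Over $\CC$ we can use the freedom in $p$ to make $C_p(f)$ large.

\begin{theorem}\label{thm:complex}
Let $k\geq2$ and $n\geq1$. Every complex form $f$ of degree $2k$ has a natural apolar scheme of length at most $N+H-c$. In particular,
\[
\crk_\CC(f)\leq N+H-c .
\]
If $n\geq300$ and $f$ is generic, then its local GAD-rank is exactly $N+H-c$.
\end{theorem}

For the last assertion we need a lemma. The passage from singular loci to regular sequences in its proof is familiar from the work of Ananyan and Hochster \cite{AH}.

\begin{lemma}\label{lem:reg}
Let $n\geq300$, let $f$ be generic and let $p\in\CC^n$. Any $j\leq c+1$ linearly independent elements of $C_p(f)$ form a regular sequence. Moreover, $\dim C_p(f)\leq c$.
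\end{lemma}

\begin{proof}
We use the variables $y_i=x_i-p_i$. Let $\cB$ be the set of forms of degree $k$ in $y_1,\dots,y_n$ whose gradient vanishes on a subset of $\CC^n$ of dimension at least $n-2c$. It is a closed cone, defined over $\QQ$ in terms of the coefficients.

We claim that $\dim\cB<M-n$. Let $b=\lfloor n/2\rfloor$ and consider the forms
\[
\sum_{i=1}^b\ \sum_{l=0}^k\varphi_l(i)\,y_{2i-1}^{\,l}\,y_{2i}^{\,k-l},
\]
where the $\varphi_l$ are univariate polynomials of degree less than $b-2c$. A non-zero form of this kind is a sum of at least $2c+1$ non-zero binary forms in disjoint variables, so it is not in $\cB$. These forms constitute a vector space of dimension
\[
(k+1)(b-2c)\geq3\Big(\frac{n-1}2-2\sqrt{2n}\Big)>n ,
\]
which proves the claim.

Suppose that $0\neq u\in\cB\cap C_p(f)$. The coordinates of $p$ and the coefficients of $u$ generate a field of transcendence degree less than $M$. But $f$ vanishes on the $M$-dimensional space $uR_k(p)$, contrary to Lemma \ref{lem:count}(i). Hence $\cB\cap C_p(f)=\{0\}$.

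Let $u_1,\dots,u_j\in C_p(f)$ be linearly independent, with $j\leq c+1$. If they do not form a regular sequence, their zero set has a component of dimension at least $n-j+1$. At each smooth point of this component their gradients are linearly dependent. So the variety
\[
\Big\{(y,[a])\in\CC^n\times\PP^{j-1}:\sum_ia_i\nabla u_i(y)=0\Big\}
\]
has dimension at least $n-j+1$. Some fibre over $\PP^{j-1}$ has dimension at least $n-2j+2\geq n-2c$. This gives a non-zero element of $\cB\cap C_p(f)$, a contradiction.

The members of a regular sequence of forms are algebraically independent. If $\dim C_p(f)\geq c+1$, then $C_p(f)\cdot C_p(f)$ therefore has dimension at least $\binom{c+2}2>n$. This contradicts Lemma \ref{lem:count}(ii) with $F=\QQ(p)$ and $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
We show that $\dim C_p(f)\geq c$ for some $p\in\PP^n$. This is a closed condition on the pair $(f,p)$, and $\PP^n$ is complete. So it suffices to treat forms whose catalecticant $B:S_k\to S_k^*$ is invertible.

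Identify $S_j^*$ with the forms of degree $j$ in the dual variables, by differentiation, and write $p=[\ell]$ with $\ell\in S_1^*$. The annihilator of $R_k(p)$ is $U_\ell=\ell\cdot S_{k-1}^*$. An element $u$ belongs to $C_p(f)$ if and only if $u$ annihilates $U_\ell$ and $Bu\in U_\ell$. Thus $B$ maps $C_p(f)$ onto the radical of the bilinear form $B^{-1}$ restricted to $U_\ell$. In other words, $\dim C_p(f)$ is the corank of the symmetric $H\times H$ matrix
\[
T(\ell)=\big(B^{-1}(\ell\mu,\ell\mu')\big)_{\mu,\mu'},
\]
where $\mu,\mu'$ run over a basis of $S_{k-1}^*$.

Note that $c\leq n<H$. The symmetric matrices of corank at least $c$ form an irreducible variety of codimension $\binom{c+1}2\leq n$. Its preimage under the polynomial map $\ell\mapsto T(\ell)$ contains $0$, and all components of this preimage have codimension at most $n$ in $\CC^{n+1}$. Hence it contains some $\ell\neq0$. The first assertion now follows from Lemma \ref{lem:natural}.

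Let $f$ be generic and $n\geq300$. Every $p\in\PP^n$ lies in one of the standard affine charts. By Lemma \ref{lem:reg} we have $\dim C_p(f)\leq c<n$. So Lemma \ref{lem:natural} gives $\rank\Lambda^p\geq N+H-c$.
\end{proof}

Comparing the two fields, we see that a minimal apolar scheme is not unique.

\begin{corollary}
Let $k\geq 2$ and $n\geq n_0(k)$. For a generic complex form of degree $2k$, the number of apolar schemes of minimal length is even or infinite.
\end{corollary}

\begin{proof}
Any two generic forms are conjugate under a field automorphism of $\CC$. So we may assume that $f$ is real with positive definite catalecticant. Then $\crk_\CC(f)<\crk_\RR(f)$ by Theorems \ref{thm:main} and \ref{thm:complex}. Hence complex conjugation is an involution without fixed points on the set of minimal apolar schemes.
\end{proof}

\subsection{Typical real ranks}

An integer $r$ is a \emph{typical} real cactus rank if the set of real forms with $\crk_\RR(f)=r$ has non-empty interior.

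\begin{theorem}
Let $k\geq2$ and $n\geq\max(n_0(k),300)$. Every integer $r$ with $N+H-c\leq r\leq N+H$ is a typical real cactus rank in degree $2k$.
\end{theorem}

\begin{proof}
Let $\cY$ be the set of tuples $(p,u_1,\dots,u_c,f)$ such that $p\in\CC^n$, the forms $u_1,\dots,u_c\in R_k$ are a regular sequence, and $u_i(x-p)\in C_p(f)$ for all $i$. The last conditions are linear in $f$. Their rank is constant, since all such regular sequences have the same Hilbert function. So $\cY$ is a vector bundle over an open subset of an affine space, and it is defined over $\QQ$. In particular, its real points are Zariski dense.

By the proof of Theorem \ref{thm:complex} and by Lemma \ref{lem:reg}, the image of the projection $(p,u,f)\mapsto f$ contains a generic form. Hence the projection is dominant, and it is a submersion at some real point of $\cY$. By Lemma \ref{lem:natural}, we get a non-empty open set of real forms with $\crk_\RR(f)\leq N+H-c$. The level sets of $\crk_\RR$ are semialgebraic, so some integer $r\leq N+H-c$ is typical.

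It remains to show that if $r<N+H$ is typical, then so is $r+1$. We use the argument of Bernardi, Blekherman and Ottaviani \cite{BBO}. Let $U_r$ be the interior of $\{f:\crk_\RR(f)\leq r\}$. If $r+1$ is not typical, then $\{f:\crk_\RR(f)=r+1\}$ is nowhere dense, so $\overline{U_{r+1}}=\overline{U_r}$. Adding a real multiple of the evaluation at a real point increases $\crk_\RR$ by at most one. Hence the non-empty set $\overline{U_r}$ is stable under all these translations. The evaluations span the space of forms, so $U_r$ is dense. This contradicts Theorem \ref{thm:real}.
\end{proof}

\end{document}
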